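\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}

\title{Diffusion limit of the Persistent Turning Walker model\\
by an explicit bounded corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Degond and Motsch on the
diffusion limit of the Persistent Turning Walker (PTW) model. In earlier proofs,
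the main difficulty is to solve a degenerate equation in the angle and curvature
variables. We write its solution as a single integral of elementary functions
and check the formula by the fundamental theorem of calculus. This solution is
bounded, together with all its derivatives. The linear growth of the variance,
the convergence of the kinetic equation and the value of the diffusion tensor
then follow in a few lines each, under the original hypotheses and in the
original topology.
\end{abstract}

\section{Introduction}

This paper is concerned with the Persistent Turning Walker (PTW) model, which
Gautrais et al.\ \cite{G} extracted from recorded fish trajectories. A particle
travels in the plane at unit speed, and the curvature of its path is an
Ornstein--Uhlenbeck process. Degond and Motsch \cite{DM} proved that, under
parabolic scaling, the distribution of the particle converges to a local
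equilibrium whose density solves a heat equation. They also showed that the
diffusion constant agrees with the one given by the variance of the
trajectories. Our purpose is to obtain these results by elementary means.

The central object is the \emph{corrector}, that is, a solution of
$-L\psi=\tau$, where $L$ generates the angle and curvature process and $\tau$ is
the velocity. The operator $L$ is neither elliptic nor symmetric, and its
Dirichlet form gives no control in the angle. Two ways around this obstacle have
been used for the PTW model.

The first one, in \cite{DM}, is analytic. The kinetic operator is shown to be
maximal monotone. A Fredholm alternative is deduced by a contradiction argument,
which involves Poincar\'e inequalities in both variables. The solution so
obtained is not explicit. To compute the diffusion tensor, one needs in addition
the large time convergence of the semigroup, and then its probabilistic
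representation.

The second one, due to Cattiaux, Chafa\"{\i} and Motsch \cite{CCM}, is
probabilistic, and is the shortest earlier treatment that we know. A Lyapunov
criterion of Meyn--Tweedie type gives the exponential decay of the semigroup,
and hence a corrector in $L^2$. H\"ormander's theorem makes it smooth. The
ergodic theorem and the martingale central limit theorem then give an invariance
principle. That result concerns the laws of the processes, whereas the theorem
of \cite{DM} concerns densities in a weighted Hilbert space. General theories of
such Poisson equations can be found in \cite{HP,PV}.

Both approaches solve the equation for a whole class of right-hand sides,
although only $\tau$ is needed. We observe that for this right-hand side the
solution is
\[
 \psi(\theta,\kappa)=\int_0^1 (1-r)^{\alpha^2-1}\,e^{\alpha^2(r+r^2/2)}\,
 \bigl(\cos(\theta+r\kappa),\,\sin(\theta+r\kappa)\bigr)\,dr ,
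\]
where $\theta$ is the angle, $\kappa$ the curvature and $\alpha$ the noise
intensity. Indeed, $L$ turns the integrand into an exact derivative in $r$.
Existence, smoothness, boundedness and the value of the diffusion constant are
all read off this formula, and none of the tools listed in the two preceding
paragraphs is required. The only other ingredient of the diffusion limit is the
energy identity for the kinetic equation, of which we include a proof.

Several ideas used below are classical. The Fourier transform in velocity
reduces a Fokker--Planck operator with linear drift to a first order operator.
This goes back at least to Sack's study of the plane rotator \cite{S} and to
Lenard and Bernstein's study of plasma oscillations \cite{LB}, and our formula
is an instance of that device. Exact formulas for the correlation function and
the diffusivity of such models also appear in \cite{WP,SJLL}. The use of
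correctors to produce martingales and test functions is standard \cite{PSV},
and our passage to the limit is the moment method, as in \cite{DM}. The
contribution of the present paper is to base the whole proof on the closed
formula, so that no solvability theory or ergodic theory is left. No result of
\cite{DM} or \cite{CCM} is assumed.

The paper is organized as follows. Section \ref{s:main} recalls the model and
states the theorems. The corrector is constructed in section \ref{s:corr}. It
is applied to the trajectories in section \ref{s:traj} and, independently, to
the kinetic equation in section \ref{s:kin}. Section \ref{s:equiv} identifies
the diffusion tensor as it is defined in \cite{DM}, and section \ref{s:concl}
concludes. Appendix A treats the well-posedness of the kinetic equation.

\section{The PTW model: setting and main results}\label{s:main}

Fix $\alpha>0$. The position is $x\in\R^2$. The angle and the curvature form the
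variable $y=(\theta,\kappa)\in\Omega=(\R/2\pi\mathbb{Z})\times\R$, and the
velocity is $\tau(\theta)=(\cos\theta,\sin\theta)$. In dimensionless form, the
model reads
\begin{equation}\label{sde}
 dx=\tau(\theta)\,dt,\qquad d\theta=\kappa\,dt,\qquad
 d\kappa=-\kappa\,dt+\sqrt2\,\alpha\,dB_t ,
\end{equation}
with $B$ a standard real Brownian motion. We set
\[
 M(\kappa)=\frac{e^{-\kappa^2/(2\alpha^2)}}{\sqrt{2\pi\alpha^2}},\qquad
 m=\frac{M}{2\pi},\qquad d\mu=m\,d\theta\,d\kappa ,
\]
so that $\mu$ is a probability measure on $\Omega$, and
\begin{equation}\label{D}
 \cD=\int_0^\infty e^{-\alpha^2(s-1+e^{-s})}\,ds
    =\int_0^1(1-r)^{\alpha^2-1}e^{\alpha^2 r}\,dr .
\end{equation}
The two integrals are related by $r=1-e^{-s}$. Substituting $v=\alpha^2(1-r)$
and expanding $e^{-v}$ gives the other two expressions found in \cite{DM}:
\[
 \cD=\Bigl(\frac{e}{\alpha^2}\Bigr)^{\alpha^2}\int_0^{\alpha^2}v^{\alpha^2-1}e^{-v}\,dv
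    =e^{\alpha^2}\sum_{k\ge0}\frac{(-1)^k\alpha^{2k}}{k!\,(k+\alpha^2)} .
\]

The first statement is about the trajectories. We write
$\Var\{Z\}=\E|Z-\E Z|^2$.

\begin{theorem}\label{t:var}
Let $x(0)=0$, and let $y(0)$ be independent of $B$, with an arbitrary law. Then
the solution of \eqref{sde} satisfies $\Var\{x(t)\}\sim2\cD\,t$ as $t\to\infty$.
\end{theorem}

We turn to the kinetic description. The generator $L$ of $y(t)$ and the
transpose $A$ of $-L$ are
\[
 Lu=\kappa\,\partial_\theta u-\kappa\,\partial_\kappa u+\alpha^2\partial_\kappa^2u,
 \qquad
 Au=\kappa\,\partial_\theta u-\partial_\kappa(\kappa u)-\alpha^2\partial_\kappa^2u .
\]
Since $\alpha^2m'=-\kappa m$, we have
\begin{equation}\label{LA}
 Lu=\kappa\,\partial_\theta u+\frac{\alpha^2}{m}\,\partial_\kappa(m\,\partial_\kappa u),
 \qquad
 A(mu)=m\,\bigl(\kappa\,\partial_\theta u+\kappa\,\partial_\kappa u
 -\alpha^2\partial_\kappa^2u\bigr).
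\end{equation}
On lengths of order $\eps^{-1}$ and times of order $\eps^{-2}$, with
$0<\eps\le1$, the forward Kolmogorov equation of \eqref{sde} becomes
\begin{equation}\label{kin}
 \eps\,\partial_tf^\eps+\tau\cdot\nabla_xf^\eps+\frac1\eps\,Af^\eps=0,
 \qquad f^\eps|_{t=0}=f_0^\eps .
\end{equation}
For an arbitrary $T>0$, we use the Hilbert spaces of \cite{DM}:
\begin{gather*}
 H=L^2(\Omega,\,dy/M),\qquad
 V=\Bigl\{u\in H:\ \int_\Omega M\,|\partial_\kappa(u/M)|^2\,dy<\infty\Bigr\},\\
 L^2_M=L^2(\R^2;H),\qquad X=L^2((0,T)\times\R^2;V).
\end{gather*}
A \emph{solution} of \eqref{kin} is a function $f^\eps\in X$ such that
\begin{equation}\label{weak}
 \int_0^T\!\!\int f^\eps\Bigl(\partial_t\varphi+\frac1\eps\,\tau\cdot\nabla_x\varphi
 +\frac1{\eps^2}\,L\varphi\Bigr)\,dx\,dy\,dt
 +\int f_0^\eps\,\varphi(0)\,dx\,dy=0
\end{equation}
for all $\varphi\in\Phi=C_c^\infty([0,T)\times\R^2\times\Omega)$. The solutions
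considered in \cite{DM} are of this kind. For each datum in $L^2_M$ there is
exactly one solution (Proposition \ref{p:wp}). The main theorem is the
following.

\begin{theorem}\label{t:main}
Suppose that $f_0^\eps$ is bounded in $L^2_M$ and converges weakly in $L^2_M$ to
$f_0^0$ as $\eps\to0$. Then
\[
 f^\eps\rightharpoonup n^0(t,x)\,\frac{M(\kappa)}{2\pi}
 \qquad\text{weakly (equivalently, weakly star) in }X,
\]
and the flux $J^\eps=\eps^{-1}\int_\Omega\tau f^\eps\,dy$ converges to a limit
$J^0$ in the sense of distributions. The density $n^0$ is the unique weak
solution in $L^2((0,T)\times\R^2)$ of
\begin{equation}\label{heat}
 \partial_tn^0+\nabla_x\cdot J^0=0,\qquad J^0=-\frac{\cD}{2}\,\nabla_xn^0,\qquad
 n^0|_{t=0}=n_0^0:=\int_\Omega f_0^0\,dy .
\end{equation}
\end{theorem}

In \cite{DM}, the limiting flux is first written $-D\nabla_xn^0$, with a tensor
$D$ defined through an auxiliary problem. The last statement shows that the two
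formulations agree.

\begin{theorem}\label{t:tensor}
The equation $A\chi=\tau M/(2\pi)$ has a solution $\chi\in V^2$ with
$\int_\Omega\chi\,dy=0$. Every solution $\chi\in H^2$, that is, every
distributional solution with both components in $H$, satisfies
\[
 D:=\int_\Omega\tau\otimes\chi\,dy=\frac{\cD}{2}\,\Id .
\]
\end{theorem}

These are Theorems 2.1, 2.3 and 2.4 of the arXiv version of \cite{DM}, where
the first one is proved for $y(0)$ of law $\mu$.

\section{Explicit solution of the corrector equation}\label{s:corr}

Let $C_b^\infty$ denote the smooth functions on $\Omega$ which are bounded
together with all their derivatives. Define
\begin{equation}\label{psi}
 w(r)=(1-r)^{\alpha^2}e^{\alpha^2(r+r^2/2)},\qquad
 \psi(\theta,\kappa)=\int_0^1\frac{w(r)}{1-r}\;\tau(\theta+r\kappa)\,dr .
\end{equation}

\begin{lemma}\label{l:corr}
The components of $\psi$ belong to $C_b^\infty$, and
\begin{equation}\label{key}
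 L\psi=-\tau,\qquad \int_\Omega\psi\otimes\tau\,d\mu=\frac{\cD}{2}\,\Id .
\end{equation}
\end{lemma}

\begin{proof}
Put $e_r=\tau(\theta+r\kappa)$ for $0\le r\le1$. All the derivatives of $e_r$ in
$(\theta,\kappa)$ have length at most $1$, and $w(r)/(1-r)$ is integrable because
$\alpha>0$. Hence we may differentiate under the integral sign, and
$\psi_1,\psi_2\in C_b^\infty$.

From $\partial_re_r=\kappa\,\tau'(\theta+r\kappa)$, from $\tau''=-\tau$ and from
the definition of $w$, we get
\[
 Le_r=(1-r)\,\partial_re_r-\alpha^2r^2e_r,\qquad
 \frac{w'}{w}=\alpha^2\Bigl(1+r-\frac1{1-r}\Bigr)=-\frac{\alpha^2r^2}{1-r}.
\]
Since $w(0)=1$ and $w(1)=0$, it follows that
\[
 L\psi=\int_0^1\bigl(w\,\partial_re_r+w'e_r\bigr)\,dr
      =\bigl[\,w\,e_r\,\bigr]_{r=0}^{r=1}=-\tau .
\]

Finally, the Fourier transform of the Gaussian gives
$\int_\R e_rM\,d\kappa=e^{-\alpha^2r^2/2}\,\tau(\theta)$. Therefore
\[
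 \int_\R\psi\,M\,d\kappa
 =\tau(\theta)\int_0^1(1-r)^{\alpha^2-1}e^{\alpha^2r}\,dr=\cD\,\tau(\theta),
\]
and the mean of $\tau\otimes\tau$ over the circle is $\frac12\Id$.
\end{proof}

\begin{remark}
The formula has a simple meaning, which is not used below. If \eqref{sde} starts
from $(\theta,\kappa)$ and $r=1-e^{-s}$, the lifted angle $\theta(s)$ is Gaussian
with mean $\theta+r\kappa$ and variance $-2\log w(r)$. Thus
$\psi=\int_0^\infty\E\,\tau(\theta(s))\,ds$, which is, up to sign, the corrector
of \cite{CCM}. Both \cite{DM} and \cite{CCM} use the Gaussian law of the angle to
evaluate $\cD$, but construct the corrector by general arguments.
\end{remark}

\section{Large-scale dynamics of the trajectories}\label{s:traj}

\begin{proof}[Proof of Theorem \ref{t:var}]
By It\^o's formula and $L\psi=-\tau$,
\[
 x(t)=N(t)+\psi(y(0))-\psi(y(t)),\qquad
 N(t)=\sqrt2\,\alpha\int_0^t\partial_\kappa\psi(y(s))\,dB_s .
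\]
As $N(t)$ is centered, $\Var\{x(t)\}^{1/2}$ and $(\E|N(t)|^2)^{1/2}$ differ by at
most $2\sup|\psi|$. It is thus enough to show that $t^{-1}\E|N(t)|^2\to2\cD$.

The vector $\psi(\theta,\kappa)$ is $\psi(0,\kappa)$ rotated by the angle
$\theta$. So $q=|\partial_\kappa\psi|^2$ is a bounded continuous function of
$\kappa$ alone. Moreover, $\kappa(s)$ is the sum of $e^{-s}\kappa(0)$ and of a
centered Gaussian variable of variance $\alpha^2(1-e^{-2s})$, so that its law
tends to $M\,d\kappa$. By It\^o's isometry,
\[
 \frac1t\,\E|N(t)|^2=\frac{2\alpha^2}{t}\int_0^t\E\,q(\kappa(s))\,ds
 \longrightarrow2\alpha^2\int_\Omega|\partial_\kappa\psi|^2\,d\mu .
\]
By \eqref{LA}, an integration by parts and \eqref{key}, this limit equals
$-2\int\psi\cdot L\psi\,d\mu=2\int\psi\cdot\tau\,d\mu=2\cD$.
\end{proof}

\section{Diffusion approximation of the kinetic equation}\label{s:kin}

\subsection{Formal asymptotics}

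Integrating \eqref{kin} over $\Omega$ against $1$ and against $\psi$, and writing
$n^\eps=\int_\Omega f^\eps dy$, we find
\[
 \partial_tn^\eps+\nabla_x\cdot J^\eps=0,\qquad
 J^\eps=-\int_\Omega(\psi\otimes\tau)\,\nabla_xf^\eps\,dy
        -\eps\,\partial_t\int_\Omega\psi f^\eps\,dy .
\]
If $f^\eps\to n^0m$, then \eqref{key} turns these two relations into
\eqref{heat}. The proof below is this computation in weak form.

\subsection{Functional setting and energy identity}

It is convenient to work with $h=f/m$. Let
$\cH=L^2(\R^2\times\Omega,\,dx\,d\mu)$, with norm $\|\cdot\|$ and inner product
$\langle\cdot,\cdot\rangle$. Let $\cV=\{u\in\cH:\partial_\kappa u\in\cH\}$ and
$\cX=L^2(0,T;\cV)$. Division by $m$ maps $L^2_M$ onto $\cH$ and $X$ onto $\cX$,
and it preserves the norms up to a constant factor. The next statement is
standard, and is proved in Appendix A.

\begin{proposition}\label{p:wp}
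For $f_0^\eps=mh_0^\eps\in L^2_M$, problem \eqref{kin} has a unique solution
$f^\eps=mh^\eps$. For almost every $t\in(0,T)$,
\begin{equation}\label{energy}
 \|h^\eps(t)\|^2+\frac{2\alpha^2}{\eps^2}\int_0^t\|\partial_\kappa h^\eps\|^2\,ds
 =\|h_0^\eps\|^2 .
\end{equation}
\end{proposition}

\begin{remark}\label{r:cut}
Identity \eqref{weak} also holds for $\varphi=\phi(t,x)\,b(y)$, with
$\phi\in C_c^\infty([0,T)\times\R^2)$ and $b\in C_b^\infty$. Indeed, take
$\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$, and $b_R=\zeta(\kappa/R)\,b$. As
$R\to\infty$, we have $b_R\to b$ and $Lb_R\to Lb$ pointwise, with
$|b_R|+|Lb_R|\le C(1+|\kappa|)$. Dominated convergence applies, because
$\int_\Omega(1+|\kappa|)\,|u|\,dy\le C\|u\|_H$ by the Cauchy--Schwarz inequality.
\end{remark}

\subsection{Rigorous asymptotics}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{energy}, $h^\eps$ is bounded in $\cX$ and $\partial_\kappa h^\eps\to0$
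in $L^2(0,T;\cH)$. Every sequence $\eps\to0$ thus has a subsequence along which
$h^\eps\rightharpoonup h$ in $\cX$, with $h$ independent of $\kappa$. Multiplying
\eqref{weak} by $\eps^2$ and passing to the limit gives $A(mh)=0$ in the sense of
distributions. By \eqref{LA}, this reads $\kappa\,\partial_\theta h=0$. As $h$
does not depend on $\kappa$, it does not depend on $\theta$ either. We write
$h=n^0(t,x)$, with $n^0\in L^2((0,T)\times\R^2)$.

Let $\phi\in C_c^\infty([0,T)\times\R^2)$ and $j\in\{1,2\}$. By Lemma
\ref{l:corr} and Remark \ref{r:cut}, we may take $\varphi=\eps\,\phi\,\psi_j$ in
\eqref{weak}. Since $L\psi_j=-\tau_j$, we obtain
\[
 \int_0^T\!\!\int J_j^\eps\,\phi\,dx\,dt
 =\int_0^T\langle h^\eps,\psi_j\,\tau\cdot\nabla_x\phi\rangle\,dt
 +\eps\int_0^T\langle h^\eps,\psi_j\,\partial_t\phi\rangle\,dt
 +\eps\,\langle h_0^\eps,\psi_j\,\phi(0)\rangle .
\]
The last two terms are $O(\eps)$. By weak convergence and the second identity in
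\eqref{key},
\begin{equation}\label{flux}
 \int_0^T\!\!\int J_j^\eps\,\phi\,dx\,dt\longrightarrow
 \frac{\cD}{2}\int_0^T\!\!\int n^0\,\partial_{x_j}\phi\,dx\,dt .
\end{equation}
In particular, $J^\eps\to-\frac{\cD}{2}\nabla_xn^0$ in the sense of
distributions.

Next, the choice $\varphi=\phi$ in \eqref{weak} gives
\[
 \int_0^T\langle h^\eps,\partial_t\phi\rangle\,dt
 +\int_0^T\!\!\int J^\eps\cdot\nabla_x\phi\,dx\,dt
 +\langle h_0^\eps,\phi(0)\rangle=0 .
\]
We pass to the limit, using \eqref{flux} with $\partial_{x_j}\phi$ in place of
$\phi$:
\[
 \int_0^T\!\!\int n^0\Bigl(\partial_t\phi+\frac{\cD}{2}\,\Delta_x\phi\Bigr)dx\,dt
 +\int n_0^0\,\phi(0)\,dx=0 .
\]
This is the weak form of \eqref{heat}. It has only one solution in $L^2$: the
Fourier transform in $x$ of a solution satisfies
$\hat n(t,\xi)=\hat n_0^0(\xi)-\frac{\cD}{2}|\xi|^2\int_0^t\hat n(s,\xi)\,ds$
almost everywhere, whence $\hat n=e^{-\cD|\xi|^2t/2}\,\hat n_0^0$. The limit is
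therefore the same for all subsequences, and the whole family converges.
\end{proof}

\section{Equivalence of the two expressions of the diffusion tensor}\label{s:equiv}

\begin{proof}[Proof of Theorem \ref{t:tensor}]
Set $\chi(\theta,\kappa)=m(\kappa)\,\psi(\theta,-\kappa)$. Its components lie in
$V$ by Lemma \ref{l:corr}, and its integral in $\theta$ vanishes by \eqref{psi}.
By \eqref{LA},
\[
 A\chi=-m\,(L\psi)(\theta,-\kappa)=m\,\tau .
\]
Now let $\chi$ be any distributional solution with components in $H$. The
cut-off of Remark \ref{r:cut} allows us to test $A\chi_j=m\tau_j$ against
$\psi_i$. With \eqref{key}, this yields
\[
 \int_\Omega\tau_i\,\chi_j\,dy=-\int_\Omega(L\psi_i)\,\chi_j\,dy
 =\int_\Omega\psi_i\,\tau_j\,d\mu=\frac{\cD}{2}\,\delta_{ij}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{s:concl}

The three theorems of \cite{DM} have been derived from the two identities
\eqref{key}. The trajectories and the kinetic equation lead to the same constant
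because both computations end on the integral $\int\psi\otimes\tau\,d\mu$. The
closed formula relies on the linearity of the curvature equation. For a
nonlinear relaxation law, or for an arbitrary right-hand side in the corrector
equation, general methods such as those of \cite{DM,CCM} remain the appropriate
tools.

\section*{Appendix A: proofs of section \ref{s:kin}}

The arguments below do not involve the limit $\eps\to0$. They are J.-L.~Lions's
duality method \cite{L} and Friedrichs's regularization \cite{F}; see \cite{De}
for a similar treatment of the Vlasov--Fokker--Planck equation. We use one
textbook fact \cite[Ch.~III, Lemma 1.2]{T}. Let $\cV\subset\cH\subset\cV'$ be a
Hilbert triple, with dense continuous injections. If $u\in L^2(0,T;\cV)$ and
$\partial_tu\in L^2(0,T;\cV')$, then $u\in C([0,T];\cH)$ and
$\frac{d}{dt}\|u\|^2=2\langle\partial_tu,u\rangle$.

\begin{proof}[Proof of Proposition \ref{p:wp}]
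Rescaling $t$ and $x$, we may assume $\eps=1$, and we drop the superscript.

\emph{Existence.} By \eqref{LA}, identity \eqref{weak} says that
$a(h,\varphi)=\langle h_0,\varphi(0)\rangle$ for all $\varphi\in\Phi$, where
\[
 a(h,\varphi)=\int_0^T\Bigl(
 -\langle h,\partial_t\varphi+\tau\cdot\nabla_x\varphi+\kappa\,\partial_\theta\varphi\rangle
 +\alpha^2\langle\partial_\kappa h,\partial_\kappa\varphi\rangle\Bigr)dt .
\]
By Riesz's theorem, $a(h,\varphi)=(h,K\varphi)_\cX$ for a linear map
$K:\Phi\to\cX$. Integration by parts gives
\[
 a(e^{2t}\varphi,\varphi)=\frac12\|\varphi(0)\|^2
 +\int_0^Te^{2t}\bigl(\|\varphi\|^2+\alpha^2\|\partial_\kappa\varphi\|^2\bigr)\,dt .
\]
Hence
$\|\varphi(0)\|^2+\|\varphi\|_\cX^2\le C\|\varphi\|_\cX\|K\varphi\|_\cX$, and so
$\|\varphi(0)\|\le C\|K\varphi\|_\cX$. The linear form
$K\varphi\mapsto\langle h_0,\varphi(0)\rangle$ is therefore well defined and
bounded on $K\Phi$. It is represented by some $h\in\cX$, which is a solution.

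\emph{Energy identity and uniqueness.} By truncation and mollification,
$C_c^\infty(\R^2\times\Omega)$ is dense in $\cV$. For $u$ in this subspace,
$\kappa m=-\alpha^2m'$ gives
$\|\kappa u\|^2=\alpha^2\|u\|^2+2\alpha^2\langle\kappa u,\partial_\kappa u\rangle$.
Consequently, multiplication by $\kappa$ is bounded from $\cV$ to $\cH$.

Let $h\in\cX$ be any solution. Let $\rho_\delta(x,\theta)$ be the product of a
standard mollifier of width $\delta$ in $x$ and of one of width $\delta^2$ in
$\theta$. The convolution $h_\delta=\rho_\delta*h$ in $(x,\theta)$ is a weak
solution, with datum $\rho_\delta*h_0$, of
\[
 \partial_th_\delta+\tau\cdot\nabla_xh_\delta+\kappa\,\partial_\theta h_\delta
 -\frac{\alpha^2}{m}\,\partial_\kappa(m\,\partial_\kappa h_\delta)=g_\delta ,
\]
where
\[
 g_\delta=\int\bigl(\tau(\theta)-\tau(\theta')\bigr)\cdot
 \nabla_x\rho_\delta(x-x',\theta-\theta')\,h(t,x',\theta',\kappa)\,dx'\,d\theta' .
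\]
Young's inequality gives
$\|g_\delta\|\le\delta^2\,\|\nabla_x\rho_\delta\|_{L^1}\|h\|\le C\delta\,\|h\|$.

The functions $h_\delta$, $\nabla_xh_\delta$ and $\partial_\theta h_\delta$ lie in
$\cX$. So $\tau\cdot\nabla_xh_\delta$ and $\kappa\,\partial_\theta h_\delta$ lie in
$L^2(0,T;\cH)$, and $\partial_th_\delta\in L^2(0,T;\cV')$. These two transport
terms are orthogonal to $h_\delta$ in $\cH$, as one sees by integrating first in
$x$ and first in $\theta$, respectively. The fact recalled above now gives
\[
 \|h_\delta(t)\|^2+2\alpha^2\int_0^t\|\partial_\kappa h_\delta\|^2\,ds
 =\|\rho_\delta*h_0\|^2+2\int_0^t\langle g_\delta,h_\delta\rangle\,ds .
\]
Letting $\delta\to0$ proves \eqref{energy}. Applied to the difference of two
solutions, \eqref{energy} gives uniqueness.
\end{proof}

\end{document}
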